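\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{ques}{Question}
\newtheorem*{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Salem numbers of given trace and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every large even $d$ and every integer $t\geq-\sqrt d/10$, we construct
exponentially many Salem numbers of degree $d$ and trace $t$. Thus every integer
is the trace of Salem numbers of all large even degrees. It also follows that
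the least degree of a Salem number of trace $-T$ is $T^{2+o(1)}$, in place of
the doubly exponential upper bound of McKee and Smyth.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Salem number} is a real algebraic integer $\lambda>1$ whose other
conjugates lie in the closed unit disk, at least one of them on the unit circle.
Its minimal polynomial is palindromic of even degree $d\geq4$, and the roots are
$\lambda$, $1/\lambda$ and $d-2$ points of the unit circle. If instead all other
conjugates lie in the open unit disk, then $\lambda$ is a \emph{Pisot number}.
The \emph{trace} of $\lambda$ is the sum of all its conjugates.

\begin{ques}
Which pairs $(d,t)$ occur as the degree and the trace of a Salem number?
\end{ques}

The difficulty lies with negative traces, where the roots on the circle have to
outweigh $\lambda+1/\lambda$. Smyth \cite{Smyth00} realized trace $-1$ in every
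even degree $d\geq8$, and showed that there are $\gg d/(\log\log d)^2$ such
numbers. McMullen \cite{McMullen}, in his work on K3 surfaces, asked whether the
trace can be smaller than $-1$. McKee and Smyth found examples of trace $-2$ in
\cite{MS04}. In \cite{MS05} they proved that every negative integer $-T$ is the
trace of a Salem number, of degree at most
\[
\exp\exp(22+4T\log T).
\]
See \cite{Smyth15} for a survey.

That theorem gives no way to prescribe the degree.

\begin{ques}
Does every trace occur in all sufficiently large even degrees? How fast does the
least degree for trace $-T$ grow with $T$?
\end{ques}

McKee and Yatsyna \cite{MY} realized trace $-2$ in every even degree $d\geq24$,
and Cherubini and Yatsyna \cite{CY} realized trace $-3$ in every even degree
$d\geq34$. To our knowledge, the first part of the question was open for every
trace below $-3$, and the bound displayed above was the best general one.

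\subsection*{Main Theorems}
We answer the first part of the question, and we answer the second up to a
logarithmic factor.

\begin{thm}\label{thm:salem}
There are absolute constants $d_0$ and $c>0$ with the following property. For
every even $d\geq d_0$ and every integer $t\geq-\sqrt d/10$, there are at least
$e^{cd}$ Salem numbers of degree $d$ and trace $t$.
\end{thm}

The construction also produces Pisot numbers. For these, McKee and Smyth
\cite{MS05} realized trace $-T$ in some degree $O(T^2\log T)$.

\begin{thm}\label{thm:pisot}
For every integer $d\geq d_0$ and every integer $t\geq-\sqrt d/10$, there are at
least $e^{cd}$ Pisot units of degree $d$ and trace $t$.
\end{thm}

Our polynomials come from the interlacing construction of \cite{MS05}. It gives
a Salem polynomial times a possible product of cyclotomic polynomials, and the
hard part is to exclude the cyclotomic factors. In \cite{MS05} this is done with
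a bound on torsion cosets in subvarieties of tori, which is the source of the
double exponential.

We use instead an idea of Shin \cite{Shin}. To show that certain pseudo-Anosov
stretch factors have degree $2g$, he proves that
$x^{2g}-2(x^{2g-1}+\dots+x)+1$ is irreducible. He tests the $m$th cyclotomic
polynomial at the single root $e^{2\pi i/m}$, rules it out by a trigonometric
inequality, and concludes with Kronecker's theorem. His computation amounts to
showing that $\cot(\pi/m)\neq2\cot(2g\pi/m)$. For our polynomials the same test
gives a long sum
\[
M\cot\frac{\pi}{m}+\sum_{q\in\cQ}\cot\frac{\pi q}{m}+\cdots,
\]
and we arrange that the first term decides the sign for all $m$ at once. Raising
$M$ raises the trace. The point is that there are sets $\cQ$ which lower the
trace by much more than the required $M$ raises it.

\subsection*{Obstructions}
The range of traces and the count in Theorem \ref{thm:salem} are both close to
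best possible.

\begin{thm}\label{thm:obstruction}
\leavevmode
\begin{enumerate}
\item A Salem or Pisot number of degree $d$ has trace greater than
$-2\sqrt{d\log d}$.
\item There is an absolute constant $C$ such that, if $|t|\leq\sqrt d$, then at
most $(C\log d)^d$ Salem numbers have degree $d$ and trace $t$.
\end{enumerate}
\end{thm}

Part (1) is an instance of the discriminant method of Schur \cite{Schur};
estimates of the same shape appear in Pritsker \cite{Pritsker}. We include a
proof because it is short and part (2) needs it.

Let $d_{\min}(T)$ be the least degree of a Salem number of trace $-T$. Let
$d_{\mathrm{all}}(T)$ be the least even integer such that trace $-T$ occurs in
every even degree $d\geq d_{\mathrm{all}}(T)$.

\begin{cor}\label{cor:degree}
The number $d_{\mathrm{all}}(T)$ is finite for every integer $T$. For all
sufficiently large $T$,
\[
\frac{T^2}{8\log T}\leq d_{\min}(T)\leq d_{\mathrm{all}}(T)\leq100\,T^2 .
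\]
\end{cor}

We have not closed the logarithmic gap, and we have not computed $d_0$. We
expect the upper bound to give the true order.

\begin{conj}
There is a constant $C'$ such that every Salem number of degree $d$ has trace at
least $-C'\sqrt d$.
\end{conj}

\subsection*{Outline}
Section \ref{sec:background} states the classical results that we use. In
section \ref{sec:interlacing} we construct the polynomials and prove Theorem
\ref{thm:salem}, assuming an irreducibility criterion. Theorem \ref{thm:pisot} is
proved in section \ref{sec:pisot}. Theorem \ref{thm:obstruction} and Corollary
\ref{cor:degree} are proved in section \ref{sec:discriminant}. Section
\ref{sec:examples} gives explicit examples for every negative trace. The
irreducibility criterion is proved in section \ref{sec:irreducibility}.

\section{Background}\label{sec:background}

\subsection*{Polynomials}
We write $\tr P$ for the sum of the roots of a monic polynomial $P$. The
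cyclotomic polynomial $\Phi_\ell$ has degree $\varphi(\ell)$ and trace
$\mu(\ell)$, where $\mu$ is the M\"obius function. Kronecker's theorem says that
if a monic integer polynomial has all its roots in $0<|z|\leq1$, then these
roots are roots of unity.

Put $\|V\|=\max_{|z|=1}|V(z)|$. Bernstein's inequality says that
$\|V'\|\leq n\|V\|$ for every polynomial $V$ of degree at most $n$.

\subsection*{Sections of cubes}
Vaaler's theorem \cite{Vaaler} says that every $k$-dimensional linear subspace
of $\R^R$ meets the cube $[-\frac12,\frac12]^R$ in a set of $k$-dimensional
volume at least $1$.

\subsection*{The M\"obius function}
Davenport \cite{Davenport} proved that
$\sum_{q\leq X}\mu(q)e^{2\pi iq\alpha}=o(X)$ for every real $\alpha$. We need
the following standard consequence.

\begin{lemma}\label{lem:mobius}
Fix integers $a$ and $r\geq1$. There is a constant $\gamma(a,r)$ such that, for
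either sign $\epsilon=\pm1$,
\[
\#\{1\leq q\leq X: q\equiv a \ (\mathrm{mod}\ r),\ \mu(q)=\epsilon\}
=\gamma(a,r)X+o(X).
\]
Moreover $\gamma(-a,r)=\gamma(a,r)$ and $\gamma(1,2)=2/\pi^2$.
\end{lemma}

\begin{proof}
The indicator function of $\mu=\epsilon$ is $(\mu^2+\epsilon\mu)/2$. Davenport's
theorem for $\alpha\in\frac1r\Z$ shows that the sum of $\mu$ over the
progression is $o(X)$. Since $\mu^2(q)=\sum_{\ell^2\mid q}\mu(\ell)$, the sum of
$\mu^2$ over the progression is
\[
X\sum_{\ell\,:\,\gcd(\ell^2,r)\mid a}\frac{\mu(\ell)}{\lcm(\ell^2,r)}+O(\sqrt X).
\]
The coefficient of $X$ is unchanged by $a\mapsto-a$. For $(a,r)=(1,2)$ it equals
$\frac12\sum_{\ell\text{ odd}}\mu(\ell)/\ell^2=4/\pi^2$.
\end{proof}

\section{Proof by interlacing}\label{sec:interlacing}

This section proves Theorem \ref{thm:salem}, apart from Theorem
\ref{thm:irreducible} below.

\subsection{The polynomials}
We call $(\cQ,M,n,h,V)$ \emph{admissible} if
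\begin{itemize}
\item $\cQ$ is a finite set of odd integers greater than $1$, of cardinality
$N$;
\item $M\geq1$ and $n\geq2$ are integers;
\item $h\in\frac12\Z$ is positive, and $a=\frac12(M+N)+h$ is an integer;
\item $V(z)=\sum_{j=1}^{n-1}v_jz^j$ has integer coefficients with
$v_{n-j}=-v_j$, and $\|V\|<2h$.
\end{itemize}
Let $\cD$ be the set of all positive divisors of elements of $\cQ\cup\{1\}$, and
put
\[
b(\cQ)=\sum_{\ell\in\cD}\varphi(\ell),\qquad
\tau(\cQ)=\sum_{\ell\in\cD}\mu(\ell).
\]
The integer $b(\cQ)$ is odd, because $\varphi(\ell)$ is even for $\ell\geq3$.
Define
\begin{align*}
H(z)&=\frac{h(z^n-1)+V(z)}{z^n+1},\\
G(z)&=\frac M2\,\frac{z+1}{z-1}+\frac12\sum_{q\in\cQ}\frac{z^q+1}{z^q-1}+H(z),\\
F(z)&=z-\frac1z-G(z),
\end{align*}
and
\[
B(z)=(z^n+1)\prod_{\ell\in\cD}\Phi_\ell(z),\qquad P(z)=zB(z)F(z).
\]
The roots of $z^n+1$ have even order and the elements of $\cD$ are odd. So $B$
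has simple roots. The symmetry of $V$ reads $z^nV(1/z)=-V(z)$, and it gives
$G(1/z)=-G(z)$ and $F(1/z)=-F(z)$.

\begin{lemma}\label{lem:fractions}
There are real numbers $c_\zeta>0$, indexed by the roots $\zeta$ of $B$, such
that
\[
G(z)=\sum_\zeta c_\zeta\,\frac{z+\zeta}{z-\zeta}.
\]
\end{lemma}

\begin{proof}
The function $G$ is finite at infinity, and its poles are simple and lie among
the roots of $B$. So the formula holds up to an additive constant, with
$c_\zeta=\operatorname{Res}_\zeta G/(2\zeta)$. The constant is zero because
$G(0)=-G(\infty)$.

The first term of $G$ contributes $M/2$ to $c_1$. The term indexed by $q$
contributes $1/(2q)$ to $c_\zeta$ whenever $\zeta^q=1$. Hence $c_\zeta>0$ if the
order of $\zeta$ lies in $\cD$. If $\zeta^n=-1$, then only $H$ contributes, and
\[
c_\zeta=\frac{2h-V(\zeta)}{2n}.
\]
Here $V(\zeta)$ is real, since
$\overline{V(\zeta)}=V(1/\zeta)=-\zeta^{-n}V(\zeta)=V(\zeta)$. As $\|V\|<2h$, we
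get $c_\zeta>0$.
\end{proof}

The next proposition is a form of the construction in \cite{MS05}, where sums of
this kind are taken over primes.

\begin{prop}\label{prop:roots}
For admissible data, $P$ is a monic integer polynomial with $P(0)=1$ and
\[
\deg P=b(\cQ)+n+2,\qquad \tr P=\frac{M+N}{2}+h+\tau(\cQ).
\]
Its roots are a real number $\lambda>1$, its inverse, and $\deg P-2$ distinct
points of the unit circle. No root of $B$ is a root of $P$.
\end{prop}

\begin{proof}
We can write
\[
G(z)=a+\frac{M}{z-1}+\sum_{q\in\cQ}\frac{1}{z^q-1}+\frac{V(z)-2h}{z^n+1}.
\]
Each denominator divides $B$ in $\Z[z]$, so $P\in\Z[z]$. At infinity we have
$zF(z)=z^2-az+O(1)$. Hence $P$ is monic of degree $\deg B+2$, and
$\tr P=a+\tr B$. Since $n\geq2$, we have $\tr B=\tau(\cQ)$. Also
$P(0)=-B(0)=1$.

By Lemma \ref{lem:fractions}, every root of $B$ is a pole of $F$, so it is not a
root of $P$. Writing $\zeta=e^{i\theta_\zeta}$, the same lemma gives
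\begin{equation}\label{eq:circle}
F(e^{i\theta})=i\Big(2\sin\theta+\sum_\zeta c_\zeta
\cot\frac{\theta-\theta_\zeta}{2}\Big).
\end{equation}
The roots of $B$ cut the circle into $\deg B$ open arcs. On each arc the real
function in parentheses runs from $+\infty$ to $-\infty$, so each arc contains a
root of $P$. On the interval $(1,\infty)$ the real function $F$ runs from
$-\infty$ to $+\infty$, so it has a zero $\lambda$. Then $1/\lambda$ is a zero as
well. This accounts for all $\deg B+2$ roots.
\end{proof}

\subsection{Cotangent sums}
Let $W(\cQ)$ be the least real number $W\geq0$ such that
\begin{equation}\label{eq:W}
\sum_{q\in\cQ,\ m\nmid q}\cot\frac{\pi q}{m}\geq-W\cot\frac\pi m
\qquad\text{for all integers }m\geq3.
\end{equation}
A term on the left is negative exactly when $q\equiv-j\pmod m$ for some $j$ with
$1\leq j<m/2$. We then write $j=j_m(q)$. Since $x\cot x$ decreases on
$(0,\pi/2]$, such a term is at least $-\frac1j\cot(\pi/m)$. Therefore
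\begin{equation}\label{eq:harmonic}
\sum_{q\in\cQ,\ m\nmid q}\cot\frac{\pi q}{m}\geq
-\Big(\sum_q\frac{1}{j_m(q)}\Big)\cot\frac\pi m,
\end{equation}
where the sum on the right is over those $q\in\cQ$ for which $j_m(q)$ is
defined. In particular $W(\cQ)\leq N$.

The following criterion is proved in section \ref{sec:irreducibility}.

\begin{theorem}\label{thm:irreducible}
Let $(\cQ,M,n,h,V)$ be admissible. If $n$ is odd and
\[
M\geq W(\cQ)+4\big(2h+\|V\|\big),
\]
then $P$ is irreducible. Thus $P$ is the minimal polynomial of a Salem number.
\end{theorem}

We now need sets for which $N/2+\tau(\cQ)$ is very negative while $W(\cQ)$ and
$b(\cQ)$ are small. For an integer $X\geq3$ put
\[
\cQ_X=\{q\leq X: q\text{ odd and positive},\ \mu(q)=-1\},\qquad N_X=\#\cQ_X.
\]

\begin{lemma}\label{lem:QX}
As $X\to\infty$,
\begin{enumerate}
\item $N_X/2+\tau(\cQ_X)\leq-\big(\frac{1}{3\pi^2}+o(1)\big)X$,
\item $b(\cQ_X)\leq\big(\frac1{\pi^2}+o(1)\big)X^2$ and
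$0\leq b(\cQ_{X+1})-b(\cQ_X)\leq X+1$,
\item $W(\cQ_X)=o(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mobius}, $N_X=(2/\pi^2+o(1))X$.

(1) The set $\cD$ contains the $N_X$ elements of $\cQ_X$, and each has $\mu=-1$.
An element of $\cD$ with $\mu=1$ is a proper divisor of an odd integer at most
$X$, so it is odd and at most $X/3$. By Lemma \ref{lem:mobius} there are at most
$(2/(3\pi^2)+o(1))X$ of these. Hence
\[
\frac{N_X}{2}+\tau(\cQ_X)\leq-\frac{N_X}{2}+\frac{2X}{3\pi^2}+o(X)
=-\frac{X}{3\pi^2}+o(X).
\]

(2) Adding an element $q$ to $\cQ$ increases $b(\cQ)$ by at most
$\sum_{\ell\mid q}\varphi(\ell)=q$. This proves the second claim. It also gives
$b(\cQ_X)\leq1+\sum_{q\in\cQ_X}q$, which is $(1/\pi^2+o(1))X^2$ by partial
summation.

(3) Fix $\varepsilon>0$. Choose $m_0$ such that $(1+\log m)/m\leq\varepsilon/2$
for all $m\geq m_0$.

Let $m\geq m_0$. Each value $j<m/2$ equals $j_m(q)$ for at most $X/m+1$ elements
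$q\in\cQ_X$, and at most $X$ different values occur. So
\[
\sum_q\frac1{j_m(q)}\leq\frac Xm(1+\log m)+1+\log X.
\]
For large $X$ this is at most $\varepsilon X$, uniformly in $m\geq m_0$. By
\eqref{eq:harmonic}, the inequality in \eqref{eq:W} holds for these $m$ with
$W=\varepsilon X$.

For each of the finitely many $m$ with $3\leq m<m_0$, Lemma \ref{lem:mobius}
gives
\[
\sum_{q\in\cQ_X,\ m\nmid q}\cot\frac{\pi q}{m}
=X\sum_u\gamma(u,2m)\cot\frac{\pi u}{m}+o(X).
\]
Here $u$ runs over the odd residues modulo $2m$ that are not divisible by $m$.
The sum over $u$ vanishes, because $u\mapsto-u$ changes the sign of each term.
So for large $X$ the inequality holds with $W=\varepsilon X$ for these $m$ too.
\end{proof}

\subsection{Flat polynomials}
The choice $V=0$ already gives one Salem number for each pair $(d,t)$. The
exponential count comes from varying $V$. The use of volume to find such
polynomials goes back to Kashin \cite{Kashin}.

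\begin{lemma}\label{lem:flat}
Let $n\geq3$ and $k=\lfloor(n-1)/2\rfloor$. There are at least $2^k$ integer
polynomials $V=\sum_{j=1}^{n-1}v_jz^j$ with $v_{n-j}=-v_j$ and
$\|V\|<14\sqrt n$.
\end{lemma}

\begin{proof}
For $v\in\R^k$ put
\[
V_v(z)=\sum_{j=1}^kv_j(z^j-z^{n-j}),\qquad
s_v(\theta)=\sum_{j=1}^kv_j\sin\Big(\Big(j-\frac n2\Big)\theta\Big).
\]
Then $|V_v(e^{i\theta})|=2|s_v(\theta)|$. Let $\Theta$ be the set of the $8n$
angles $2\pi l/(8n)$ with $0\leq l<8n$. Since $\deg V_v<8n$, Parseval's identity
gives
\[
\sum_{\theta\in\Theta}s_v(\theta)^2=\frac14\cdot8n\cdot2|v|^2=4n|v|^2.
\]
So the linear map $v\mapsto(s_v(\theta))_{\theta\in\Theta}$ multiplies lengths
by $2\sqrt n$. It sends the symmetric convex body
\[
\cK=\{v\in\R^k:|s_v(\theta)|\leq4\sqrt n\text{ for all }\theta\in\Theta\}
\]
onto a central section of a cube of side $8\sqrt n$. By Vaaler's theorem, $\cK$
has volume at least $(8\sqrt n)^k/(2\sqrt n)^k=4^k$.

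By averaging over translations, some translate of $\frac12\cK$ contains at least
$2^k$ points of $\Z^k$. Subtracting one of them from all of them gives $2^k$
points of $\cK\cap\Z^k$.

Let $v\in\cK$. Every angle is within $\pi/(8n)$ of $\Theta$ modulo $2\pi$, so
Bernstein's inequality gives $\|V_v\|\leq8\sqrt n+\frac\pi8\|V_v\|$. Hence
$\|V_v\|<14\sqrt n$.
\end{proof}

\subsection{Choice of the parameters}

\begin{prop}\label{prop:parameters}
There are constants $d_0$ and $c>0$ with the following property. Let $d\geq d_0$
and $t\geq-\sqrt d/10-1$ be integers. Then there are at least $e^{cd}$ different
polynomials $P$ of degree $d$ and trace $t$ that come from admissible data with
\[
n\equiv d+1\pmod2\qquad\text{and}\qquad M\geq W(\cQ)+16h.
\]
\end{prop}

\begin{proof}
Put $\eta=10^{-10}$. Let $X$ be the largest integer with
$b(\cQ_X)+\eta X^2\leq d-2$. Then $X\to\infty$ as $d\to\infty$, and the error
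terms below refer to this limit. Take
\[
\cQ=\cQ_X,\qquad n=d-2-b(\cQ_X),\qquad h=\lceil7\sqrt n\,\rceil.
\]
Since $b(\cQ_X)$ is odd, $n\equiv d+1\pmod2$. The maximality of $X$ and Lemma
\ref{lem:QX}(2) give $\eta X^2\leq n\leq\eta X^2+O(X)$. Therefore
\begin{equation}\label{eq:sizes}
h=(7\sqrt\eta+o(1))X,\qquad d\leq\Big(\frac1{\pi^2}+\eta+o(1)\Big)X^2.
\end{equation}

Let $M$ be any integer with $M\equiv N_X\pmod2$ and $M\geq W(\cQ_X)+16h$. Let
$V$ be any of the polynomials from Lemma \ref{lem:flat}. These data are
admissible. By Proposition \ref{prop:roots}, $P$ has degree $d$, and its trace
does not depend on $V$.

Increasing $M$ by $2$ increases the trace by $1$. So we obtain every trace
$t\geq t_0$, where $t_0$ corresponds to the least allowed $M$. That $M$ is at
most $W(\cQ_X)+16h+2$. By Lemma \ref{lem:QX} and \eqref{eq:sizes},
\[
t_0\leq\frac{N_X}2+\tau(\cQ_X)+\frac{W(\cQ_X)}2+9h+1
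\leq-\Big(\frac1{3\pi^2}-63\sqrt\eta+o(1)\Big)X.
\]
For large $d$ this is less than $-0.033X$, while \eqref{eq:sizes} gives
$\sqrt d/10<0.032X$. Hence $t_0\leq-\sqrt d/10-1$ for large $d$.

With the other data fixed, different $V$ give different $F$ and so different
$P$. For large $d$ we have $n\geq\eta X^2\geq\eta d$. The number of choices of
$V$ is then at least $2^{(n-2)/2}\geq e^{\eta d/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:salem}]
Let $d\geq d_0$ be even and $t\geq-\sqrt d/10$. For the polynomials in
Proposition \ref{prop:parameters}, $n$ is odd. Since $\|V\|<2h$, we have
$M\geq W(\cQ)+4(2h+\|V\|)$. By Theorem \ref{thm:irreducible}, they are the
minimal polynomials of at least $e^{cd}$ different Salem numbers of degree $d$
and trace $t$.
\end{proof}

\section{Pisot numbers}\label{sec:pisot}

As in \cite{MS05}, a small change in the construction pushes the roots on the
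circle into the disk.

\begin{prop}\label{prop:pisot}
For any admissible data, $A(z)=P(z)-zB(z)$ is the minimal polynomial of a Pisot
unit. It has the same degree as $P$, and $\tr A=\tr P+1$.
\end{prop}

\begin{proof}
The polynomial $zB$ is monic of degree $\deg P-1$. This gives the degree and the
trace of $A$. Also $A(0)=1$ and $A=zB(F-1)$.

There is no root of $A$ on the unit circle. Indeed, at a root of $B$ we have
$A=P\neq0$, and at the other points $F$ is purely imaginary by
\eqref{eq:circle}.

Let $R>1$ satisfy $R-1/R<1$. On the circle $|z|=R$ we have $\re G>0$ by Lemma
\ref{lem:fractions}, and $\re(z-1/z)<1$. So $\re(F-1)<0$ there, and $F-1$ has
winding number zero along this circle. The only pole of $F-1$ outside the circle
is a simple pole at infinity. By the argument principle, $F-1$ has exactly one
zero in $|z|>R$, counted with multiplicity. Letting $R\to1$, we find that $A$ has
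exactly one root outside the unit disk. This root is real and greater than $1$,
since $F-1$ changes sign on $(1,\infty)$.

A nonconstant monic integer factor of $A$ without this root would have a nonzero
constant term of absolute value less than $1$. Hence $A$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pisot}]
Apply Proposition \ref{prop:parameters} with trace $t-1$. In its proof only $V$
varies once $d$ and the trace are fixed, so the polynomials $P$ share the same
$B$. Hence the polynomials $A=P-zB$ are all different, and Proposition
\ref{prop:pisot} applies to each of them.
\end{proof}

\section{Bounds from the discriminant}\label{sec:discriminant}

Let $\lambda$ be a Salem or Pisot number of degree $d\geq5$. Put $\nu=d-1$ and
$r=1-1/\nu$. Let $u_1,\dots,u_\nu$ be the other conjugates of $\lambda$, and put
$p_k=\sum_ju_j^k$.

\begin{lemma}\label{lem:energy}
We have
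\[
\sum_{k\geq1}\frac{r^k|p_k|^2}{k}\leq2\nu\log(\lambda+1)+\nu\log\nu+\frac\nu2.
\]
\end{lemma}

\begin{proof}
For $|u|,|v|\leq1$ we have $|u-v|\leq|1-u\bar v|$. For $|w|\leq1$ we have
\[
|1-rw|^2-r|1-w|^2=(1-r)(1-r|w|^2)\geq0.
\]
Thus $|u_i-u_j|\leq r^{-1/2}|1-ru_i\bar u_j|$. Expanding the logarithm gives
\[
\sum_{i,j}\log|1-ru_i\bar u_j|=-\sum_{k\geq1}\frac{r^k|p_k|^2}{k},
\]
and each term with $i=j$ is at least $\log(1-r)=-\log\nu$. Since
$\log(1/r)\leq1/(\nu-1)$, we obtain
\[
\sum_{i\neq j}\log|u_i-u_j|\leq-\sum_{k\geq1}\frac{r^k|p_k|^2}{k}
+\nu\log\nu+\frac\nu2.
\]
The discriminant of $\lambda$ is a nonzero integer. Its absolute value is at
most $(\lambda+1)^{2\nu}\prod_{i\neq j}|u_i-u_j|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
(1) We may assume that the trace is $-T$ with $T\geq0$, so that $d\geq2$. The
conjugates other than $\lambda$ sum to $-s$, where $s=T+\lambda$. Hence
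$T<s\leq d-1$, which settles the cases $d\leq4$.

Let $d\geq5$. Then $\lambda+1\leq s+1\leq d$, and
$rs^2=s^2-s^2/\nu\geq s^2-\nu$. Keeping only the term $k=1$ in Lemma
\ref{lem:energy}, we get
\[
T^2<s^2\leq3\nu\log d+\frac{3\nu}{2}<4d\log d.
\]

(2) For a given degree and trace, $\lambda$ is bounded and there are finitely
many Salem numbers. So we may assume that $d=2g$ is large. We have
$\lambda\leq|t|+\nu\leq2d$, and $r^k\geq1/4$ for $k\leq g$. Lemma
\ref{lem:energy} gives
\[
\sum_{k=1}^g\frac{|p_k|^2}{k}=O(d\log d).
\]
In particular $\lambda\leq|t|+|p_1|\leq\Lambda$, where $\Lambda$ depends only on
$d$ and $\sqrt d\leq\Lambda=O(\sqrt{d\log d})$.

Let $w_k$ be the least positive integer with $|p_k|\leq w_k\sqrt k$. By the
Cauchy--Schwarz inequality, $w_1+\dots+w_g\leq Kg$ for an integer
$K=O(\sqrt{\log d})$ that depends only on $d$. There are
$\binom{Kg}{g}\leq(eK)^g$ such sequences $(w_k)$. Fix one of them.

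The minimal polynomial of $\lambda$ is palindromic, so it is determined by the
integers $S_k=\lambda^k+p_k$ for $k\leq g$. Here $S_1=t$. By Newton's
identities, $S_1,\dots,S_{k-1}$ determine $S_k$ modulo $k$. Suppose that
$\lambda$ and $\lambda'$ have the same sequence $(w_k)$ and the same
$S_1,\dots,S_{k-1}$, where $2\leq k\leq g$. Then
\[
|\lambda^k-\lambda'^k|\leq(\lambda+\lambda')\,|\lambda^{k-1}-\lambda'^{k-1}|
\leq4\Lambda w_{k-1}\sqrt k,
\]
and so $|S_k-S_k'|\leq6\Lambda w_{k-1}w_k\sqrt k$. Since $\Lambda\geq\sqrt k$,
this leaves at most $7\Lambda w_{k-1}w_k/\sqrt k$ choices for $S_k$.

We have $w_1\cdots w_g\leq K^g$ and $g!\geq(g/e)^g$. The total number of Salem
numbers is therefore at most
\[
(eK)^g\cdot\frac{(7\Lambda)^gK^{2g}}{\sqrt{g!}}
\leq\Big(\frac{7e^{3/2}K^3\Lambda}{\sqrt g}\Big)^g\leq(C\log d)^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
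Theorem \ref{thm:salem} realizes trace $-T$ in every even degree
$d\geq\max(d_0,100T^2)$. If $T\geq2$ and $d<T^2/(8\log T)$, then
$\log d<2\log T$ and so $4d\log d<T^2$. By Theorem \ref{thm:obstruction}(1),
trace $-T$ does not occur in degree $d$.
\end{proof}

\section{Examples of negative trace}\label{sec:examples}

The constant $d_0$ comes from the asymptotics in Lemma \ref{lem:mobius}. The
following family has much larger degrees than those of Theorem \ref{thm:salem},
but it is explicit and needs no analytic number theory.Let $T\geq1$. Write $\sigma_N=1+\frac12+\dots+\frac1N$, and choose $N\geq11$
with $N-\sigma_N\geq2T+7$. Put $L=N!$ and
\[
\cQ=\{1+L,\,1+2L,\,\dots,\,1+NL\},\qquad M=N-2T-3,\qquad h=\tfrac12,\qquad V=0.
\]

\begin{prop}
For every odd $n\geq3$, the polynomial $P$ of these data is the minimal
polynomial of a Salem number of trace $-T$ and degree $n+3+\binom{N+1}{2}N!$.
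\end{prop}

\begin{proof}
The data are admissible, with $a=N-T-1$. A prime dividing two elements of $\cQ$
is prime to $L$ and divides a positive integer less than $N$, which is
impossible. So the elements of $\cQ$ are pairwise coprime. This gives
$\tau(\cQ)=1-N$ and $b(\cQ)=1+\binom{N+1}{2}L$. The trace and the degree now
follow from Proposition \ref{prop:roots}.

We have $M\geq\sigma_N+4$. By Theorem \ref{thm:irreducible} and
\eqref{eq:harmonic}, it is enough to show that $\sum_q1/j_m(q)\leq\sigma_N$ for
all $m\geq3$. Put $g=\gcd(m,L)$ and $m'=m/g$.

If $m'=1$, then every $q\in\cQ$ is $1$ modulo $m$, and the sum is empty.

If $m'\geq N$, then the elements of $\cQ$ are distinct modulo $m$. So the numbers
$j_m(q)$ are distinct, and the sum is at most $\sigma_N$.

If $1<m'<N$, let $p$ be a prime factor of $m'$. Then $g$ is divisible by the full
power of $p$ in $L$, so
$g\geq p^{\lfloor N/p\rfloor}\geq p\lfloor N/p\rfloor>N/2$. Each $j_m(q)$ is
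$-1$ modulo $g$, hence greater than $N/2-1$. The sum is at most
$N/(N/2-1)\leq3<\sigma_N$.
\end{proof}

For instance, $N=19$ and $M=8$ give trace $-4$ in every even degree
$d\geq190\cdot19!+6$.

\section{Irreducibility of polynomials}\label{sec:irreducibility}

We now prove Theorem \ref{thm:irreducible}. The plan is that of
\cite[Section 7]{Shin}: exclude each cyclotomic factor by evaluating at one
root, and then apply Kronecker's theorem.

Suppose that $\Phi_m$ divides $P$, and let $\zeta=e^{2\pi i/m}$. Then
$P(\zeta)=0$. By Proposition \ref{prop:roots}, $\zeta$ is not a root of $B$, and
so $F(\zeta)=0$. Since $n$ is odd, both $1$ and $-1$ are roots of $B$. Therefore
$m\geq3$. We also have $\zeta^n\neq-1$, and $m$ divides no element of $\cQ$.

We first bound $H(\zeta)$. The number $-\zeta^n$ is a $2m$th root of unity other
than $1$. Hence
\[
|\zeta^n+1|\geq2\sin\frac{\pi}{2m}\geq\sin\frac\pi m\geq\frac12\tan\frac\pi m,
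\]
where the last step uses $\cos(\pi/m)\geq\frac12$. It follows that
\begin{equation}\label{eq:H}
|H(\zeta)|\leq2\big(2h+\|V\|\big)\cot\frac\pi m.
\end{equation}
This bound does not depend on $n$.

Next, $(\zeta^q+1)/(\zeta^q-1)=-i\cot(\pi q/m)$ whenever $m\nmid q$. So
\[
\im F(\zeta)=2\sin\frac{2\pi}m+\frac M2\cot\frac\pi m
+\frac12\sum_{q\in\cQ}\cot\frac{\pi q}{m}-\im H(\zeta).
\]
By \eqref{eq:W} and \eqref{eq:H},
\[
\im F(\zeta)\geq2\sin\frac{2\pi}m
+\frac12\Big(M-W(\cQ)-4\big(2h+\|V\|\big)\Big)\cot\frac\pi m.
\]
The first term is positive because $m\geq3$, and the second is nonnegative by
hypothesis. This contradicts $F(\zeta)=0$. Hence $P$ has no cyclotomic factor.

Finally, suppose that $P=P_1P_2$ with $P_1$ and $P_2$ nonconstant monic integer
polynomials. By Proposition \ref{prop:roots}, $P$ has only one root outside the
closed unit disk, this root is simple, and $P(0)\neq0$. So one of the two factors
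has all its roots in $0<|z|\leq1$. By Kronecker's theorem that factor is
divisible by a cyclotomic polynomial, which we have excluded. Thus $P$ is
irreducible. Since $P$ has roots on the unit circle, its root $\lambda>1$ is a
Salem number. \qed

\end{document}
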